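\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\ints{{\mathbb Z}}
\newcommand\rats{{\mathbb Q}}
\newcommand\re{{\mathbb R}}
\newcommand\alg{\overline{\mathbb Q}}
\newcommand\cP{\mathcal{P}}
\newcommand\one{{\bf1}}
\newcommand\grp[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Uniform Mixing on Irregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that uniform mixing of the quantum walk puts no restriction on the large-scale structure of a dense graph. Every graph on $2^d$ vertices is within $o(1)$, in the cut norm, of a graph on the same vertices that admits uniform mixing at time $\pi/4$. We also construct, for every squarefree $D\ge2$ and every $k\ge D+6$, a graph that admits uniform mixing at time $\pi/(2^k\sqrt D)$.

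Assuming a special case of Schanuel's conjecture, we prove a converse. If uniform mixing occurs at time $t$ and $t/\pi$ is algebraic, then $(t/\pi)^2$ is rational, and for a regular graph $t/\pi$ itself is rational.

\vspace{.1in}
\par\noindent{\em Keywords}:
quantum walk, uniform mixing, irregular graph, graph limit
\end{abstract}

\section{Introduction}

Let $X$ be a simple unweighted graph with adjacency matrix $A$. The continuous-time quantum walk on $X$ has transition matrix
\[U_X(t)=\exp(itA),\]
and $X$ admits \textsl{uniform mixing} at time $t$ if all entries of $U_X(t)$ have the same absolute value. A measurement at that time returns a uniformly random vertex, wherever the walk began.

The first examples were the hypercubes $H(d,2)$, which mix at time $\pi/4$ \cite{Moore}, and the complete graphs on at most four vertices \cite{Ahmadi}. They were followed by certain strongly regular graphs \cite{GMR} and by many Cayley graphs related to the Hamming schemes \cite{Chan,GZ,Mullin}. All of these are regular. Godsil and Zhan \cite{GZ} observed that the star $K_{1,3}$ and its Cartesian powers mix at time $2\pi/\sqrt{27}$, and asked whether any other irregular graph admits uniform mixing. Later work on irregular graphs has produced obstructions. Monterde \cite{Monterde} excluded many families, including all graphs on at least five vertices with a pair of twins, and Kang \cite{Kang} showed that the only trees with uniform mixing are $K_1$, $K_2$ and $K_{1,3}$. As far as we know, every published example obeys two restrictions.

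\begin{enumerate}[(a)]
\item It is regular, or it is a Cartesian power of $K_{1,3}$.
\item Its mixing time is a rational multiple of $\pi$ or of $\pi/\sqrt3$.
\end{enumerate}

We show that both restrictions are far from necessary. Section \ref{join} gives a graph on $256$ vertices, with valencies $24$ and $88$, that admits uniform mixing. Theorem \ref{cut} then shows that an \emph{arbitrary} graph $Y$ on $n=2^d$ vertices can be replaced by a graph $X$ on the same vertices, with uniform mixing at time $\pi/4$, so that the number of edges between any two sets of vertices changes by $o(n^2)$. Thus every limit of dense graphs is a limit of graphs with uniform mixing.

Theorem \ref{times} shows that, for every squarefree $D\ge2$, some graph admits uniform mixing at a rational multiple of $\pi/\sqrt D$. So $K_{1,3}$ represents one of infinitely many pairwise incommensurable classes of mixing times. Theorem \ref{converse} shows that these classes and the class of $\pi$ account for all mixing times that are algebraic multiples of $\pi$. This converse assumes a standard conjecture in transcendence theory, and it says nothing when $t/\pi$ is transcendental. The constructions are unconditional.

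Both constructions split the adjacency matrix into two parts. One part does the mixing. The other is responsible for the irregularity, and is arranged to contribute only phases at the chosen time.

\section{Graphs with Translations}

A \textsl{binary group} is a group of the form $\ints_2^c$, and a \textsl{dyadic} number is an element of $\ints[1/2]$. We write $M_g$ for the permutation matrix of translation by an element $g$ of a binary group, $J$ for an all-ones matrix, and $[\,\cdot\,]$ for the indicator of a condition.

Let $V$ be a binary group, and let $T$ be a function on $V$ whose values are real symmetric matrices indexed by a finite set $\Omega$. Define a matrix $A_T$, indexed by $\Omega\times V$, by
\[(A_T)_{(u,g),(v,h)}=T(g+h)_{uv}.\]
If every $T(g)$ is a $01$-matrix and $T(0)$ has zero diagonal, then $A_T$ is the adjacency matrix of a graph, and we say that $T$ \textsl{defines a graph}. The \textsl{Fourier coefficients} of $T$ are the matrices
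\[\widehat T(\xi)=\sum_{g\in V}(-1)^{\grp{\xi,g}}T(g),\qquad \xi\in V.\]
The following decomposition is standard for abelian covers; compare \cite{GH}.

\begin{lemma}\label{fourier}
The eigenvalues of $A_T$ are those of the matrices $\widehat T(\xi)$, and
\[\exp(itA_T)_{(u,g),(v,h)}=\frac1{|V|}\sum_{\xi\in V}(-1)^{\grp{\xi,g+h}}\exp\bigl(it\widehat T(\xi)\bigr)_{uv}.\]
\end{lemma}

\begin{proof}
Let $E_\xi$ have $gh$-entry $(-1)^{\grp{\xi,g+h}}/|V|$. These matrices are orthogonal idempotents of rank one with sum $I$, and
\[A_T=\sum_gT(g)\otimes M_g=\sum_\xi\widehat T(\xi)\otimes E_\xi.\qedhere\]
\end{proof}

When $|\Omega|=1$ we obtain the Cayley graphs $X(V,S)$ with connection set $S\subseteq V\setminus\{0\}$.

\begin{corollary}\label{flats}
Suppose $S\subseteq\ints_2^d\setminus\{0\}$ is the disjoint union of the standard basis and some cosets of subgroups of order eight. Then $X(\ints_2^d,S)$ and $H(d,2)$ have the same transition matrix at time $\pi/4$.
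\end{corollary}

\begin{proof}
The sum of a character over one of these cosets is $0$ or $\pm8$.
\end{proof}

\section{Joining Cells \label{join}}

A partition of the vertices of a graph is \textsl{equitable} if the number of neighbours that a vertex has in a cell depends only on that cell and on the cell containing the vertex. These numbers form the \textsl{quotient matrix}. Such partitions are a familiar tool for state transfer \cite{Bachman}. We use them to add edges without changing the transition matrix.

\begin{lemma}\label{exchange}
Let $X_0$ have an equitable partition with cells of equal size. Let $X$ be obtained by completely joining some pairs of distinct cells that have no edges between them in $X_0$. If the eigenvalues of the two quotient matrices are integers in a single residue class modulo eight, then $U_X(\pi/4)=U_{X_0}(\pi/4)$.
\end{lemma}

\begin{proof}
Both adjacency matrices preserve the space of vectors that are constant on cells, and act there as the quotient matrices. Hence the two transition matrices act there as the same scalar. The orthogonal complement consists of the vectors with sum zero on each cell, and on these the adjacency matrices agree.
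\end{proof}

For an example, take the Cayley graph $X_0$ over $\ints_2^4\times\ints_2^4$ whose connection set consists of the standard basis and the vectors $(x,\one)$ and $(\one,x)$ with $x$ of odd weight. It admits uniform mixing at time $\pi/4$ by Corollary \ref{flats}. Partition the vertices into cells $V_{00},V_{11},V_{10},V_{01}$ according to the parities of the weights of their two halves. Form $X$ by joining $V_{00}$ to $V_{11}$. The quotient matrices are
\[\begin{pmatrix}0&0&12&12\\0&0&12&12\\12&12&0&0\\12&12&0&0\end{pmatrix},\qquad
\begin{pmatrix}0&64&12&12\\64&0&12&12\\12&12&0&0\\12&12&0&0\end{pmatrix},\]
with eigenvalues $24,0,0,-24$ and $72,0,-8,-64$. So $X$, which has valencies $24$ and $88$, also admits uniform mixing at time $\pi/4$.

\section{Weighted Graphs with Rational Eigenvalues}

To use Lemma \ref{exchange} in general, we need a large supply of quotient matrices with rational eigenvalues. The rational orthogonal matrices are dense in the real orthogonal group, since every orthogonal matrix is a product of reflections and every reflection is a limit of rational ones.

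\begin{lemma}\label{dense}
The symmetric matrices with dyadic entries and rational eigenvalues are dense in the real symmetric matrices of the same order.
\end{lemma}

\begin{proof}
Write the given matrix as $Q\Lambda Q^T$, with $Q$ orthogonal and $\Lambda$ diagonal. Approximate $Q$ by a rational orthogonal matrix, whose entries have common denominator $N$. Then approximate the diagonal entries of $\Lambda$ by elements of $N^2\ints[1/2]$.
\end{proof}

Next we round such a matrix to zeros and ones while keeping its eigenvalues rational. We leave the value $1/2$ in a translation-invariant set of positions, where a Cayley graph will be inserted later.

\begin{lemma}\label{round}
Let $B$ be a symmetric matrix indexed by $\Omega$, with rational eigenvalues and with dyadic entries in $(0,1)$. There are a binary group $V$, a spanning subset $\Sigma$ of $V$ containing $0$, and a function $T$ on $V$ such that
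\begin{enumerate}[(i)]
\item $T(g)=\frac12J$ for $g\in\Sigma$, and $T(g)$ is a symmetric $01$-matrix otherwise;
\item the mean of $T$ is $B$;
\item the eigenvalues of $A_T$ are rational.
\end{enumerate}
\end{lemma}

\begin{proof}
For each unordered pair $p=\{u,v\}$ from $\Omega$, with $u=v$ allowed, take variables $w_p\in\ints_2^c$ and $z_p\in\ints_2$. Choose a $01$-valued function $f_p(w_p,z_p)$ with mean $B_{uv}$ that equals $z_p$ whenever $w_p$ has Hamming weight at most one. This is possible for large $c$, as only $2(c+1)$ of the $2^{c+1}$ values are prescribed.

Let $V$ be the group of all tuples $(w,z)$, and let $\Sigma$ consist of those with $\wt(w)\le1$. Put $T=\frac12J$ on $\Sigma$, and $T(w,z)_{uv}=f_p(w_p,z_p)$ elsewhere. Write
\[f_p(w_p,z_p)=a_p(w_p)+(-1)^{z_p}a'_p(w_p).\]
Since $a_p(w_p)=1/2$ on $\Sigma$, on all of $V$ we have
\[T(w,z)_{uv}=a_p(w_p)+[\wt(w)>1]\,(-1)^{z_p}a'_p(w_p).\]
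This gives (ii), so $\widehat T(0)=|V|B$.

Suppose $(\eta,\zeta)\ne0$ and $\widehat T(\eta,\zeta)_{uv}\ne0$. By the last formula, either $\zeta=0$ and $\eta$ is supported on the coordinates of $w_p$, or $\zeta$ is the unit vector at $p$. In both cases $(\eta,\zeta)$ determines $p$. Hence $\widehat T(\eta,\zeta)$ is a rational symmetric matrix supported on the positions $uv$ and $vu$, and its eigenvalues are rational. Lemma \ref{fourier} gives (iii).
\end{proof}

\section{Approximating an Arbitrary Graph}

We first prescribe the densities between a fixed number of cells.

\begin{theorem}\label{cells}
Let $B_0$ be a symmetric matrix of order $2^\beta$ with entries in $[0,1]$, and let $\epsilon>0$. For every sufficiently large $d$ there is a graph $X$ on $\ints_2^d$ such that
\begin{enumerate}[(i)]
\item $U_X(\pi/4)=U_{H(d,2)}(\pi/4)$;
\item $X$ has an equitable partition into $2^\beta$ cells of equal size, and the proportion of cell $v$ adjacent to a vertex of cell $u$ is within $\epsilon$ of $(B_0)_{uv}$.
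\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega=\ints_2^\beta$. By Lemma \ref{dense}, some matrix $B$ satisfying the hypotheses of Lemma \ref{round} is entrywise within $\epsilon/2$ of $B_0$. Take $V$, $\Sigma$ and $T$ from that lemma. Put $G=\Omega\times V$ and $\Sigma'=\Omega\times\Sigma$, and let $|G|=2^r$. The $gh$-entry of $A_T$ is $1/2$ if $g+h\in\Sigma'$, and is $0$ or $1$ otherwise. The integer matrix $2A_T$ has rational, and therefore integer, eigenvalues.

Choose a basis of $G$ inside $\Sigma'$. Let $\phi:\ints_2^d\to G$ be the linear map that sends eight standard basis vectors to each member of this basis, and the remaining $d-8r$ to zero. Its fibres have size $2^m$, where $m=d-r$. Fix a subgroup $K$ of order eight in $\ker\phi$. Each fibre is a union of $2^{m-3}$ cosets of $K$, of which at most $d+1$ contain zero or a standard basis vector. For large $d$, we can therefore add cosets of $K$ to the standard basis to get a set $S$, as in Corollary \ref{flats}, with
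\[|S\cap\phi^{-1}(g)|=2^{m-1}[g\in\Sigma']+(d-8r)[g=0].\]

Let $X_0=X(\ints_2^d,S)$. The fibres of $\phi$ form an equitable partition of $X_0$, and there are no edges between $\phi^{-1}(g)$ and $\phi^{-1}(h)$ unless $g+h\in\Sigma'$. Form $X$ by joining these two fibres whenever $(A_T)_{gh}=1$. The quotient matrices of $X_0$ and $X$ are
\[2^{m-1}\sum_{g\in\Sigma'}M_g+(d-8r)I,\qquad 2^mA_T+(d-8r)I.\]
If $m\ge4$, all their eigenvalues are integers congruent to $d$ modulo eight. So (i) follows from Lemma \ref{exchange} and Corollary \ref{flats}.

For (ii), take the cells $\phi^{-1}(\{u\}\times V)$, which have size $2^{d-\beta}$. A vertex of cell $u$ has exactly $2^{d-\beta}B_{uv}+(d-8r)[u=v]$ neighbours in cell $v$.
\end{proof}

The \textsl{cut norm} of a real $n\times n$ matrix $M$ is
\[\|M\|_\square=\frac1{n^2}\max_{S,S'}\Bigl|\sum_{u\in S,\,v\in S'}M_{uv}\Bigr|.\]
It is unchanged when $M$ is replaced by $M\otimes J$. We use the weak regularity lemma \cite{FK}.

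\begin{theorem}[Frieze and Kannan]\label{weak}
For each $\epsilon>0$ there is an integer $L$ with the following property. The vertices of any graph $Y$ can be divided into at most $L$ parts so that $\|A(Y)-M\|_\square\le\epsilon$, where $M$ is obtained by averaging $A(Y)$ over each block of the partition.\qed
\end{theorem}

\begin{theorem}\label{cut}
Let $\epsilon>0$ and let $d$ be sufficiently large in terms of $\epsilon$. For every graph $Y$ on $2^d$ vertices there is a graph $X$ on the same vertices that admits uniform mixing at time $\pi/4$ and satisfies
\[\|A(X)-A(Y)\|_\square\le\epsilon.\]
\end{theorem}

\begin{proof}
We prove the bound $4\epsilon$. Take $L$ and $M$ from Theorem \ref{weak}, and let $b$ be a power of two that is large in terms of $\epsilon$. List the vertices part by part, and cut the list into $b$ intervals of equal length. At most $L$ intervals meet more than one part. Replacing their rows and columns in $M$ by zeros gives a matrix $M'\otimes J$, with $M'$ of order $b$, and
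\[\|M-M'\otimes J\|_\square\le2L/b\le\epsilon.\]

Let $B_0$ be a random symmetric $01$-matrix with mean $M'$, whose entries on and above the diagonal are independent. By Hoeffding's inequality and a union bound,
\[\Pr\bigl(\|B_0-M'\|_\square>\epsilon\bigr)\le4^b\cdot2e^{-\epsilon^2b^2/2}<1.\]
Fix $B_0$ with $\|B_0-M'\|_\square\le\epsilon$. There are only finitely many $01$-matrices of order $b$, so Theorem \ref{cells} applies to $B_0$ once $d$ is large in terms of $\epsilon$. Identify the cells of the resulting graph $X$ with our intervals. Since $B_0$ is a $01$-matrix, $A(X)$ and $B_0\otimes J$ differ in a proportion at most $\epsilon$ of their entries. Adding the four errors completes the proof.
\end{proof}

The limits of graphs in cut distance are called \textsl{graphons}. By sampling, each graphon is a limit of graphs on $2^d$ vertices \cite[Ch 10]{Lovasz}.

\begin{corollary}
Every graphon is a limit of graphs that admit uniform mixing at time $\pi/4$.\qed
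\end{corollary}

In particular, uniform mixing imposes no condition on limiting subgraph densities, or on the limiting distribution of valencies divided by the order. The square and the eighth power of Theorem \ref{cells}(i) show that our graphs also have perfect state transfer at time $\pi/2$ and integer eigenvalues.

\section{Selectors}

We turn to mixing times. There is now no Cayley graph to start from, and we build a flat matrix out of permutation matrices instead.

Let $C$ be a non-trivial binary group. A \textsl{selector} at time $t$ is a function $T$ on a binary group $C\times V'$, with values indexed by $\Omega=C$, such that $T$ defines a graph and
\[\exp\bigl(it\widehat T(\kappa,\eta)\bigr)\text{ has the same support as }M_\kappa\]
for all $\kappa\in C$ and $\eta\in V'$.

The graph in the next lemma is a quotient of a Cartesian power, like the quotients of Hamming graphs in \cite{GZ,Mullin}. Its transition matrix is flat by the mechanism behind McFarland's difference sets \cite{McFarland}.

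\begin{lemma}\label{assemble}
If there is a selector at time $t$, then some graph on more than one vertex admits uniform mixing at time $t$.
\end{lemma}

\begin{proof}
Let $s=|C\times V'|$, choose $d$ with $|C|^d>ds^2$, and put $V=C^d$. There are subgroups $V_1,\ldots,V_d$ of $V$, each of order $s$, such that $V_j$ contains the $j$-th factor and any two meet trivially. To find them, start with the factors. While some $V_j$ is too small, adjoin to it an element outside $\bigcup_k(V_j+V_k)$; this union has at most $ds^2$ elements.

Let $\iota_j:C\times V'\to V_j$ be an isomorphism that restricts to the inclusion of $C$ as the $j$-th factor. For a matrix $P$ indexed by $C$, let $P^{(j)}$ be the Kronecker product of $d$ matrices with $P$ in position $j$ and $I$ elsewhere. Define
\[T^*(g)=\sum_{j:\,g\in V_j}T(\iota_j^{-1}g)^{(j)},\qquad g\in V.\]
For $g\ne0$ this sum has at most one term, and $T^*(0)$ is the adjacency matrix of a Cartesian power of a graph. So $T^*$ defines a graph.

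If $\xi=(\kappa_1,\ldots,\kappa_d)$, then $\widehat{T^*}(\xi)=\sum_j\widehat T(\kappa_j,\eta_j)^{(j)}$ for some $\eta_j\in V'$. Therefore
\[\exp\bigl(it\widehat{T^*}(\xi)\bigr)=\bigotimes_{j=1}^d\exp\bigl(it\widehat T(\kappa_j,\eta_j)\bigr)\]
is a unitary matrix with the same support as $M_\xi$. In the sum of Lemma \ref{fourier}, only the term $\xi=u+v$ is non-zero, and it has absolute value one.
\end{proof}

\section{Matrices with Quadratic Eigenvalues}

In this section and the next two, fix a squarefree integer $D\ge2$ and an integer $\beta\ge D+5$. Put $C=\ints_2^\beta$ and $b=2^\beta$. Matrices are indexed by $C$.

Let $\cP$ be the set of rational symmetric matrices that either are diagonal or have all differences of eigenvalues in $\rats\sqrt D$. It is closed under multiplication by rationals, but not under addition.

\begin{lemma}\label{period}
If $P\in\cP$ has integer entries, then $\exp(2\pi iP/\sqrt D)$ is diagonal.
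\end{lemma}

\begin{proof}
This is clear if $P$ is diagonal. Otherwise the differences of its eigenvalues are algebraic integers in $\rats\sqrt D$. They lie in $\ints\sqrt D$ because $D$ is squarefree, so the exponential is scalar.
\end{proof}

We assign each pair $\{u,u+c\}$, where $c\ne0$, to one of its ends. If $\ell$ is the position of the first non-zero coordinate of $c$, the pair is \textsl{owned} by the end whose $\ell$-th coordinate equals $c_\beta$. A vertex $u$ owns every pair $\{u,u+c\}$ with $c_1=1$ and $c_\beta=u_1$. So the number of pairs it owns is at least
\begin{equation}\label{owned}
b/4\ge2^{D+3}\ge4D(D+1).
\end{equation}

The permutations in our selector come from the signed cube, which is familiar from Clifford algebras and from Huang's work \cite{Huang}.

\begin{lemma}\label{signed}
For each non-zero $\kappa\in C$ there is a symmetric matrix $R_\kappa$, with entries in $\{0,\pm1\}$ and zero diagonal, such that
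\begin{enumerate}[(i)]
\item $\exp\bigl(\pi imR_\kappa/(2\sqrt D)\bigr)=M_\kappa$ for every odd integer $m$;
\item each vertex owns $0$, $D$ or $2D$ pairs in the support of $R_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $2^{\beta-3}>2^D$ vectors $c$ with $c_1=1$, $c_2=1+\kappa_2$ and $c_\beta=0$. Choose $c^1,\ldots,c^D$ among them so that $\kappa,c^1,\ldots,c^D$ are linearly independent. Take linear functionals $\lambda_j$ with $\lambda_j(c^l)=[j=l]$ and $\lambda_j(\kappa)=0$, and set
\[\Gamma_l=M_{c^l}\diag\bigl((-1)^{\lambda_1(u)+\cdots+\lambda_{l-1}(u)}\bigr)_{u\in C}.\]
These matrices are symmetric, square to $I$, anticommute with each other and commute with $M_\kappa$. Hence their sum $\Gamma$ satisfies $\Gamma^2=DI$. Put
\[R_\kappa=(I-M_\kappa)\Gamma.\]
This matrix vanishes on the $1$-eigenspace of $M_\kappa$ and has eigenvalues $\pm2\sqrt D$ on the $(-1)$-eigenspace, which gives (i).

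The non-zero entries of $R_\kappa$ are $\pm1$, and occur at the pairs with difference $c^l$ or $c^l+\kappa$. The vectors $c^l$ agree in their first non-zero position and in their last coordinate. So do the vectors $c^l+\kappa$, whose second coordinate is one. Thus a vertex owns all or none of its $D$ pairs of each kind.
\end{proof}

We also need a matrix in $\cP$ with positive entries, to serve as the mean of the selector.

\begin{lemma}\label{positive}
For each $\epsilon>0$, some $B\in\cP$ has positive diagonal and has all its off-diagonal entries within $\epsilon$ of one.
\end{lemma}

\begin{proof}
Consider the ordered eigenvalues of $\diag(\delta)+s(J-I)$ near the point where $s=0$ and $\delta$ lists $\pm1,\ldots,\pm b/2$ in order. They are simple, so they depend smoothly on $(\delta,s)$, and their derivative in $\delta$ at that point is the identity. By the implicit function theorem, for some $s>0$ and some $\delta$ the matrix
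\[B'=s^{-1}\diag(\delta)+J-I\]
has eigenvalues $\pm j/s$ for $j=1,\ldots,b/2$.

Take $\Gamma$ from the previous proof. If $x$ is a non-zero rational vector, then $x$ and $\Gamma x$ span a rational plane on which $\Gamma$ has eigenvalues $\pm\sqrt D$. Its orthogonal complement is again rational and $\Gamma$-invariant. So we can decompose the space into $b/2$ orthogonal planes of this kind, with rational projections $\Pi_j$. The rational symmetric matrix $P=\sum_jj\,\Gamma\Pi_j$ has eigenvalues $\pm j\sqrt D$. Hence $B'=\rho QPQ^T$ for a real number $\rho$ and an orthogonal matrix $Q$. Approximate $\rho$ by a rational number and $Q$ by a rational orthogonal matrix, and then add a large integer multiple of $I$.
\end{proof}

\section{Splitting Stars}

In Lemma \ref{round} we rounded one entry at a time. This is no longer possible, because a single edge is not in $\cP$. We use stars instead. If $E$ is a set of pairs through one vertex, we identify a vector $y\in\rats^E$ with the corresponding weighted star, and a subset of $E$ with its characteristic vector. The eigenvalues of the star are $0$ and $\pm\|y\|$. So $y\in\cP$ whenever $\|y\|^2=Dm^2$ with $m$ rational.

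A \textsl{piece} is the adjacency matrix of a star with $D$ edges on $C$, or a diagonal $01$-matrix of rank one. Pieces lie in $\cP$. A matrix is \textsl{roundable} if it is a combination of pieces with disjoint supports and with dyadic coefficients in $[0,1)$.

The next lemma writes a weighted star as an average of roundable ones. The idea of splitting repeatedly along permitted directions is borrowed from the laminates of convex integration \cite{MS}.

\begin{lemma}\label{split}
Let $E$ be a set of at least $4D(D+1)$ pairs through one vertex, and let $x\in\rats^E$ be sufficiently close to $\one$. There is a positive integer $N$ such that, for every sufficiently small positive $\rho\in N\ints[1/2]$, some function $F$ from a binary group to $\rats^E$ has the following properties:
\begin{enumerate}[(i)]
\item its values are roundable and its mean is $\rho x$;
\item $\widehat F(\eta)\in\cP$ for all $\eta\ne0$;
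\item it takes the value $\frac12S$ for each subset $S$ of $E$ of size $0$, $D$ or $2D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \textsl{split} replaces a vector $a$ by two children $a+y$ and $a-y$, where $y\in\cP$. It suffices to find a finite tree of splits with root $\rho x$, whose leaves are roundable and include the vectors in (iii). To see this, assign to each leaf a constant function on the trivial group. If the children of $a$ have been assigned $F'$ and $F''$, assign to $a$ the function
\[F(0,w',w'')=F'(w'),\qquad F(1,w',w'')=F''(w'').\]
By induction its mean is $a$. For $\eta\ne0$, the coefficient $\widehat F(\eta)$ is a rational multiple of $y$, or of a single coefficient of $F'$ or $F''$ at a non-zero argument. So it lies in $\cP$.

Fix $4D+4$ disjoint $D$-subsets of $E$ and call them \textsl{spare}. In a separate list, call every subset of size $D$ or $2D$ \textsl{ordinary}. The ordinary sets span $\rats^E$, and their sum is a positive multiple of $\one$. So $x$ is a combination of all the sets in both lists with positive rational coefficients. Let $N$ be $D$ times a common denominator of these coefficients. We follow this formal combination down the tree. The coefficients will remain non-negative, those of ordinary sets will lie in $D\ints[1/2]$, and those of spare sets will be dyadic. A term is \textsl{present} if its coefficient is positive.

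Suppose that two terms $cS$ and $c'S'$ are present, with $S$ ordinary, and that four spare sets $L_1,\ldots,L_4$ disjoint from $S\cup S'$ are also present. The number
\[q=\frac1D\|cS-c'S'\|^2=\frac1D\bigl(c^2|S|+c'^2|S'|-2cc'|S\cap S'|\bigr)\]
is dyadic. Choose a dyadic $m$ slightly larger than $\sqrt q$. By Lagrange's four-square theorem, $m^2-q=e_1^2+\cdots+e_4^2$ with each $e_j$ dyadic. We take $m$ so close to $\sqrt q$ that $|e_j|$ is less than the coefficient of $L_j$. Then
\[y=cS-c'S'+\sum_{j=1}^4e_jL_j\]
satisfies $\|y\|^2=Dm^2$, so we may split along $y$. One child loses the term $S'$ and the other loses $S$. All other present terms stay present, and no coefficient is more than doubled. We call this \textsl{separating} $S$ and $S'$.

First, separate two ordinary terms as long as two are present. Their union meets at most $4D$ spare sets, so four spare sets are available. Next, as long as the remaining ordinary term is present and meets a present spare set, separate these two. The spare sets disjoint from that ordinary set are still present, and there are at least four. Each split removes a term, so the depth of this tree is bounded independently of $\rho$. For small $\rho$, each leaf is therefore a combination of disjoint $D$-sets with dyadic coefficients less than $1/2$.

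Each leaf has at most one ordinary term. By following the branches that retain a given ordinary set $S$, we reach a leaf where $S$ is present. Some leaf has no ordinary term, since some ordinary set meets a spare one; we use that leaf for $S=\emptyset$. At the leaf chosen for $S$, continue with splits along single $D$-sets. A coefficient $c<1/2$ can be split into $0$ and $2c$, and if $c\ge1/4$ it can also be split into $1/2$ and $2c-1/2$. These splits keep all leaves roundable. Along one branch, they change the spare coefficients to zero and the coefficients on $S$ to $1/2$. This produces the leaf $\frac12S$.
\end{proof}

We write $|R_\kappa|$ for the matrix of absolute values of the entries of $R_\kappa$.

\begin{corollary}\label{mean}
There are a binary group $W$, a function $F$ from $W$ to the roundable matrices, and distinct points $w_\kappa\in W$ for $\kappa\ne0$, such that $F(w_\kappa)=\frac12|R_\kappa|$ and $\widehat F(\eta)\in\cP$ for all $\eta\in W$.
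\end{corollary}

\begin{proof}
Take $B$ from Lemma \ref{positive}, with $\epsilon$ small. By \eqref{owned}, Lemma \ref{split} applies to the restriction of $B$ to the pairs owned by any vertex $u$. Choose one $\rho$ that is valid for all $u$, and for which each $\rho B_{uu}$ is dyadic and less than $1/2$. Call the resulting functions $F_u$. Let $F'_u$ be the function on $\ints_2$ with values $0$ and $2\rho B_{uu}e_ue_u^T$, where $e_u$ is the unit vector at $u$.

Let $F$ be the sum of all the $F_u$ and $F'_u$, each in its own variables. The summands are supported on disjoint sets of matrix positions, so the values of $F$ are roundable. Its mean is $\rho B\in\cP$. For $\eta\ne0$ at most one summand contributes to $\widehat F(\eta)$, so this coefficient is in $\cP$ too. By Lemmas \ref{signed}(ii) and \ref{split}(iii), each $\frac12|R_\kappa|$ is a value of $F$. After adding variables on which $F$ does not depend, we can choose the points $w_\kappa$ to be distinct.
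\end{proof}

\section{New Mixing Times}

\begin{theorem}\label{times}
For every squarefree integer $D\ge2$ and every $k\ge D+6$, there is a graph on more than one vertex that admits uniform mixing at time $\pi/(2^k\sqrt D)$.
\end{theorem}

\begin{proof}
Take $\beta=k-1$, so that the time is $t=\pi/(2b\sqrt D)$. By Lemma \ref{assemble}, it is enough to construct a selector.

Take $F$ and the points $w_\kappa$ from Corollary \ref{mean}. For each $w\in W$, fix an expression $F(w)=\sum_Sc_S(w)S$ over the pieces $S$ that shows $F(w)$ is roundable. Let $2^r$, with $r\ge1$, be a common denominator of all the $c_S(w)$. For each piece take a variable $z_S\in\ints_2^r$, which we also read as an integer from $0$ to $2^r-1$ in binary notation. Let $Z$ be the group of all tuples $z=(z_S)$. There are at least three pieces, so $2^{r+2}$ divides $|Z|$. Let $\gamma(0)=-1$, and $\gamma(z)=1$ for all other $z\in Z$.

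Define $T$ on $C\times W\times Z$ by
\[T(x,w,z)=\begin{cases}
\frac12|R_\kappa|+\frac12(-1)^{\grp{\kappa,x}}\gamma(z)R_\kappa,&\text{if $w=w_\kappa$ for some $\kappa\ne0$},\\[4pt]
\sum_S\bigl[z_S\ge2^r(1-c_S(w))\bigr]S,&\text{otherwise.}
\end{cases}\]
Its values are symmetric $01$-matrices, and they have zero diagonal when $z=0$. Hence $T$ defines a graph. We may write
\begin{equation}\label{parts}
T(x,w,z)=F(w)+\sum_Sh_S(w,z_S)S+\frac12\sum_{\kappa\ne0}[w=w_\kappa](-1)^{\grp{\kappa,x}}\gamma(z)R_\kappa,
\end{equation}
where, for each $w$, the function $h_S(w,\cdot)$ is a $01$-valued function minus its mean.

Let $\kappa\ne0$. The only term of \eqref{parts} that contributes to $\widehat T(\kappa,\eta,\zeta)$ is the one indexed by $\kappa$. Since $\widehat\gamma(\zeta)=|Z|[\zeta=0]-2$, we get
\[\widehat T(\kappa,\eta,\zeta)=\frac b2(-1)^{\grp{\eta,w_\kappa}}\widehat\gamma(\zeta)R_\kappa=bmR_\kappa\]
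for an odd integer $m$. By Lemma \ref{signed}, $\exp\bigl(it\widehat T(\kappa,\eta,\zeta)\bigr)=M_\kappa$.

Now let $\kappa=0$, so that the last sum in \eqref{parts} contributes nothing. If $\zeta=0$, then
\[\widehat T(0,\eta,0)=b|Z|\widehat F(\eta),\]
and $2^r\widehat F(\eta)$ is an integer matrix in $\cP$. If $\zeta$ is non-zero and supported on a single variable $z_S$, then $\widehat T(0,\eta,\zeta)$ is an integer multiple of $2^{-r}b|Z|S$. For all other $\zeta$ it is zero. In each case $\widehat T(0,\eta,\zeta)=4bP$ for an integer matrix $P\in\cP$. By Lemma \ref{period},
\[\exp\bigl(it\widehat T(0,\eta,\zeta)\bigr)=\exp\bigl(2\pi iP/\sqrt D\bigr)\]
is a diagonal unitary matrix. Thus $T$ is a selector.
\end{proof}

\section{Necessary Conditions on Mixing Times}

Transcendence theory was applied to uniform mixing by Godsil, Mullin and Roy \cite{GMR}, who used the Gelfond--Schneider theorem. We need the conjectured extension of that theorem to several exponents; see \cite[Sec 3]{Waldschmidt}.

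\begin{conjecture}\label{GS}
If $1,\tau_1,\ldots,\tau_r$ are algebraic numbers that are linearly independent over $\rats$, then $e^{\pi i\tau_1},\ldots,e^{\pi i\tau_r}$ are algebraically independent.
\end{conjecture}

This is Schanuel's conjecture for the numbers $\pi i,\pi i\tau_1,\ldots,\pi i\tau_r$. Suppose it holds, and let $\tau$ range over finitely many algebraic numbers that are distinct modulo $\rats$. Up to roots of unity, the numbers $e^{\pi i\tau}$ are then distinct Laurent monomials in algebraically independent numbers. So they are linearly independent over the field $\alg$ of algebraic numbers.

\begin{theorem}\label{converse}
Assume Conjecture \ref{GS}. Let $X$ be a graph on more than one vertex that admits uniform mixing at time $t$, where $t/\pi$ is algebraic. Then
\begin{enumerate}[(a)]
\item $(t/\pi)^2$ is rational;
\item if $X$ is regular, $t/\pi$ is rational;
\item the eigenvalues of $X$ lie in a cyclotomic field.
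\end{enumerate}
\end{theorem}

\begin{proof}
Put $\alpha=\pi/t$, and let $A=\sum_\theta\theta E_\theta$ be the spectral decomposition. Partition the eigenvalues into classes modulo $\rats\alpha$. Choose $\theta_K$ in each class $K$, and define
\[H_K=\sum_{\theta\in K}e^{it(\theta-\theta_K)}E_\theta.\]
These matrices are non-zero, their entries are algebraic, and $U_X(t)=\sum_Ke^{it\theta_K}H_K$. If $X$ has $n$ vertices, then for all $u$ and $v$,
\[\sum_{K,L}e^{it(\theta_K-\theta_L)}(H_K)_{uv}\overline{(H_L)_{uv}}=\frac1n.\]
Give the rational vector space $\re/\rats\alpha$ a total order compatible with addition. Suppose two or more classes have $(H_K)_{uv}\ne0$. Then the largest difference between such classes is non-zero and arises from just one pair $(K,L)$. This contradicts the linear independence noted above. Hence the matrices $H_K$ have disjoint supports.

The graph is connected, so the idempotent of its largest eigenvalue has no zero entry. If that eigenvalue were alone in its class, there could be no other class, and so no other eigenvalue. Therefore its class contains at least two eigenvalues.

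For a homomorphism $\chi$ from the additive group of $\alg$ to its multiplicative group, put $U_\chi=\sum_\theta\chi(\theta)E_\theta$. If $\chi(r\alpha)=e^{\pi ir}$ for all $r\in\rats$, then
\begin{equation}\label{chi}
U_\chi=\sum_K\chi(\theta_K)H_K.
\end{equation}
An automorphism $\sigma$ of $\alg$ acts entrywise on matrices. It preserves supports, and $\sigma(E_\theta)=E_{\sigma\theta}$.

(a) Suppose $\sigma\alpha\notin\rats\alpha$. Then we can choose $\chi$ in \eqref{chi} so that also $\chi(r\sigma\alpha)=\sigma(e^{\pi ir})$ for all $r\in\rats$. This gives a second expression
\[U_\chi=\sum_K\chi(\sigma\theta_K)\,\sigma(H_K).\]
Comparing supports, we see that $\sigma(H_K)$ is a non-zero multiple of $H_K$. The idempotents are linearly independent, so $\sigma K=K$. Applied to a class with two eigenvalues, this yields $\sigma\alpha\in\rats\alpha$, a contradiction. So $\sigma\alpha/\alpha$ is rational for every $\sigma$. Since $\alpha$ has finitely many conjugates, this ratio is $\pm1$, and $\alpha^2$ is rational.

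(b) If $X$ has valency $k$, then $k+r\alpha$ is an eigenvalue for some non-zero rational $r$. If $\alpha$ were irrational, the conjugate $k-r\alpha$ would be an eigenvalue too. One of these exceeds $k$, which is impossible.

(c) Let $\sigma$ fix every root of unity. By (a), it fixes $\alpha$. Let $\mu(x)$ be the average of the conjugates of $x/\alpha$. The map $\mu:\alg\to\rats$ is $\rats$-linear, with $\mu(\alpha)=1$ and $\mu(\sigma x)=\mu(x)$. For $\chi(x)=e^{\pi i\mu(x)}$ we therefore have $\sigma(U_\chi)=U_\chi$. By \eqref{chi} and the disjointness of the supports, $\sigma$ fixes each $H_K$, and so preserves each class. Thus $\sigma\theta-\theta\in\rats\alpha$ for every eigenvalue $\theta$. Applying $\mu$ gives $\sigma\theta=\theta$. Hence $\theta$ lies in the field generated by the roots of unity.
\end{proof}

Together with Theorem \ref{times} and the example $K_2$, this gives a classification.

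\begin{corollary}
Assume Conjecture \ref{GS}, and let $\tau$ be a non-zero real algebraic number. Some graph on more than one vertex admits uniform mixing at a rational multiple of $\tau\pi$ if and only if $\tau^2$ is rational. The graph can be chosen regular if and only if $\tau$ is rational.\qed
\end{corollary}

\section{Open Problems}

We end with four questions that our methods leave open.

\begin{enumerate}
\item Question: Can uniform mixing occur at a transcendental multiple of $\pi$?

Theorem \ref{converse} does not apply to such times. In particular, we have not decided whether the mixing times of Cayley graphs over $\ints_q^d$ are always rational multiples of $\pi$, as asked in \cite{GZ}.

\item Question: Can Theorem \ref{converse} be proved unconditionally?

Conjecture \ref{GS} is used only to show that the matrices $H_K$ have disjoint supports. The proof treats one entry of $U_X(t)$ at a time, and the relations between entries may allow a weaker input.

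\item Question: Given $D$, exactly which rational multiples of $\pi/\sqrt D$ are mixing times?

Our denominators are large powers of two, and the graphs are enormous. The star $K_{1,3}$ shows that much smaller examples exist for $D=3$. It would be interesting to find a small one for $D=2$.

\item Question: Are there infinitely many graphs of bounded valency that admit uniform mixing?

The cut norm does not distinguish a sparse graph from an empty one, so Theorem \ref{cut} gives no information here.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ahmadi}
A. Ahmadi, R. Belk, C. Tamon and C. Wendler, \emph{On mixing in continuous-time quantum walks on some circulant graphs}, Quantum Inf. Comput. \textbf{3} (2003), 611--618.

\bibitem{Bachman}
R. Bachman, E. Fredette, J. Fuller, M. Landry, M. Opperman, C. Tamon and A. Tollefson, \emph{Perfect state transfer on quotient graphs}, Quantum Inf. Comput. \textbf{12} (2012), 293--313.

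\bibitem{Chan}
A. Chan, \emph{Complex Hadamard matrices, instantaneous uniform mixing and cubes}, Algebr. Comb. \textbf{3} (2020), 757--774.

\bibitem{FK}
A. Frieze and R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{GH}
C. Godsil and A. Hensel, \emph{Distance regular covers of the complete graph}, J. Combin. Theory Ser. B \textbf{56} (1992), 205--238.

\bibitem{GMR}
C. Godsil, N. Mullin and A. Roy, \emph{Uniform mixing and association schemes}, Electron. J. Combin. \textbf{24} (2017), P3.22.

\bibitem{GZ}
C. Godsil and H. Zhan, \emph{Uniform mixing on Cayley graphs}, arXiv:1504.00721.

\bibitem{Huang}
H. Huang, \emph{Induced subgraphs of hypercubes and a proof of the sensitivity conjecture}, Ann. of Math. \textbf{190} (2019), 949--955.

\bibitem{Kang}
M. Kang, \emph{Arithmetic of Bohr frequencies governs uniform mixing in randomly timed quantum spin chains}, arXiv:2609.14463.

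\bibitem{Lovasz}
L. Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem{McFarland}
R. L. McFarland, \emph{A family of difference sets in non-cyclic groups}, J. Combin. Theory Ser. A \textbf{15} (1973), 1--10.

\bibitem{Monterde}
H. Monterde, \emph{Local $\epsilon$-uniform mixing in continuous quantum walks}, arXiv:2603.20977.

\bibitem{Moore}
C. Moore and A. Russell, \emph{Quantum walks on the hypercube}, Randomization and Approximation Techniques in Computer Science, Springer, 2002, 164--178.

\bibitem{MS}
S. M\"uller and V. \v Sver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. \textbf{157} (2003), 715--742.

\bibitem{Mullin}
N. Mullin, \emph{Uniform Mixing of Quantum Walks and Association Schemes}, Ph.D. thesis, University of Waterloo, 2013.

\bibitem{Waldschmidt}
M. Waldschmidt, \emph{Open Diophantine problems}, Mosc. Math. J. \textbf{4} (2004), 245--305.

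\end{thebibliography}

\end{document}
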